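\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Vd}{\operatorname{V\delta}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Sharp Volume Bounds for Nullhomotopies in Nilpotent Spaces}
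\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hansen has shown that a nullhomotopic $L$-Lipschitz map from the $n$-sphere to a $c$-step nilpotent space has a nullhomotopy of volume $O(L^{(4c-1)n})$, and has conjectured that the exponent can be lowered to $3cn$.
We prove the bound $O(L^{(c+1)n})$ whenever the Malcev Lie algebra of the fundamental group admits a positive grading, and we construct spaces attaining this bound for all $c$ and $n$.
The hypothesis is automatic for $c\le 2$, so the optimal exponent is $2n$ for simple spaces and $3n$ for $2$-step nilpotent spaces.
Without the hypothesis we obtain the exponent $(2c-1)n$ for all $c\ge2$.
In particular, the conjecture holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Homotopy theory can certify that a map contracts without giving any idea of the size of a contraction.
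Gromov proposed in \cite{Gro78,Gro99} that such sizes be estimated, and that Sullivan's minimal models should govern the answers.
For loops this is the study of Dehn functions, and in the nilpotent setting the optimal general bound is known.
By a theorem of Gersten, Holt and Riley \cite{GHR03}, a contractible loop of length $L$ in a compact space with $c$-step nilpotent fundamental group bounds a disk of area $O(L^{c+1})$, and the exponent cannot be lowered.

We study the corresponding problem for spheres.
Let $Y$ be a connected finite simplicial complex or compact Riemannian manifold.
A \term{filling} of a Lipschitz map $f:\Sph^n\to Y$ is a Lipschitz extension $F:\DD^{n+1}\to Y$, and its volume is $\vol F=\int|\operatorname{Jac}F|$.
Following \cite{Han25}, set
\[
 \Vd^n_Y(L)=\sup_f\ \inf\{\vol F \mid F\text{ is a filling of }f\},
\]
where $f$ ranges over the nullhomotopic $L$-Lipschitz maps $\Sph^n\to Y$.

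\begin{question}\label{q:main}
How fast can $\Vd^n_Y(L)$ grow when $Y$ is $c$-step nilpotent?
\end{question}

For simply connected $Y$, Manin's Shadowing Principle \cite{Man19} gives the bound $O(L^{2n})$, and there are examples with growth $\Omega(L^{2n-2})$ \cite{CDMW18}.
Hansen extended the principle to nilpotent targets and deduced the following.

\begin{theorem}[{\cite[\S\S4--5]{Han25}}]
Let $n\ge2$. If $Y$ is $c$-step nilpotent up through degree $n$, then $\Vd^n_Y(L)=O(L^{(4c-1)n})$.
The bound improves to $O(L^{2n+1})$ if $c=1$, and to $O(L^{(c+1)n})$ if $Y$ is coformal.
There are such $Y$ with $\Vd^n_Y(L)=\Omega(L^{(c+1)(n-1)})$.
\end{theorem}

Hansen conjectured that the general bound can be improved to $O(L^{3cn})$ \cite[Conjecture 1.4]{Han25}.

\subsection{Summary of Results}
Call a real Lie algebra \term{graded} if it admits a decomposition $\bigoplus_{j\ge1}\g_j$ with $[\g_i,\g_j]\subseteq\g_{i+j}$.
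It need not be generated by $\g_1$.
We call a finitely generated nilpotent group graded if its real Malcev Lie algebra is.
This includes lattices in Carnot groups, and in particular all groups of class at most $2$.

\begin{theorem}\label{thm:upper}
Let $n\ge2$, and let $Y$ be $c$-step nilpotent up through degree $n$.
\begin{enumerate}
\item If $\pi_1(Y)$ is graded, as it always is when $c\le2$, then $\Vd^n_Y(L)=O(L^{(c+1)n})$.
\item If $c\ge2$, then $\Vd^n_Y(L)=O(L^{(2c-1)n})$ with no further hypothesis.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $n\ge2$ and $c\ge1$ there is a closed Riemannian manifold $Y$, which is $c$-step nilpotent up through degree $n$ and has graded fundamental group, such that $\Vd^n_Y(L)=\Omega(L^{(c+1)n})$.
\end{theorem}

These theorems prove Hansen's conjecture.
They answer Question~\ref{q:main} completely for $c\le2$, and for every $c$ among spaces with graded fundamental group.
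Table~\ref{tab:results} compares the exponents.
Theorems~\ref{thm:upper-general} and~\ref{thm:lower-general} are finer versions, in which the nilpotency class may depend on the degree.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||c|c|c|c}
 & \textit{Simple} & \textit{$2$-step} & \textit{$c$-step, $\pi_1$ graded} & \textit{$c$-step, $c\ge3$}\\ \hline\hline
Lower bound, \cite{Han25} & $2n-2$ & $3n-3$ & $(c+1)(n-1)$ & $(c+1)(n-1)$\\
Lower bound, Thm.~\ref{thm:lower} & $2n$ & $3n$ & $(c+1)n$ & $(c+1)n$\\ \hline
Upper bound, Thm.~\ref{thm:upper} & $2n$ & $3n$ & $(c+1)n$ & $(2c-1)n$\\
Upper bound, \cite{Han25} & $2n+1$ & $7n$ & $(4c-1)n$ & $(4c-1)n$
\end{tabular}
\medskip
\caption{Exponents for the worst-case growth of $\Vd^n_Y(L)$}\label{tab:results}
\end{table}

We have not closed the gap in the last column.

\begin{question}
Does the bound $O(L^{(c+1)n})$ hold when $\pi_1(Y)$ is not graded?
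\end{question}

A similar gap is present for higher filling functions of nilpotent groups, where the estimates of \cite{Wen11} assume a Carnot grading and the general estimates of \cite{Pal26} are not optimal.

The proof of Theorem~\ref{thm:upper} follows the outline of \cite{Man19,Han25}: first build an algebraic nullhomotopy by repeated antidifferentiation, as in \cite{Gro78}, and then make it geometric.
Three changes account for the gain.
We contract the part of the map seen by $\pi_1(Y)$ using dilations, which do not increase its Lipschitz constant.
We measure the remaining generators by a filtration in which every cocycle has a top term with a ``light'' factor; Hansen proves a statement of this kind for his weights in degree $2$, and conjectures it in all degrees \cite[\S4.2]{Han25}.
Finally, we replace the Shadowing Principle by a version which controls only volume.
Unlike \cite{Han25}, we therefore obtain no bound on the Lipschitz constant of the nullhomotopy.

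For Theorem~\ref{thm:lower} we start from the spheres in jet groups that Young \cite{You13} and Rigot and Wenger \cite{RW10} showed to be hard to fill.
We take the jet group of class $cn$, and distribute its $cn$ layers among $n$ homotopy groups while keeping the homology class that detects the filling volume.

\subsection{Structure of Paper}
Section~\ref{sec:background} fixes notation and replaces the target by a convenient manifold.
In Section~\ref{sec:shadow} we convert algebraic nullhomotopies into fillings of controlled volume.
Section~\ref{sec:upper} constructs the algebraic nullhomotopies and proves the upper bounds.
Section~\ref{sec:lower}, which is independent of the two before it, contains the examples.

\section{Background and Preliminaries}\label{sec:background}
Throughout, $n\ge2$ and $L\ge1$.
Implicit constants depend on $n$, on the target, and on choices attached to the target, but never on $L$ or on the map being filled.
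Differential graded algebras (DGAs) are commutative and real, and $\|\cdot\|$ is the supremum norm on forms.

\subsection{Nilpotent Spaces}
A group $\Gamma$ acts on an abelian group with \term{class at most $c$} if every product of $c$ operators of the form $\gamma-1$ vanishes.

\begin{definition}
Let $c_1,\dots,c_n\ge1$. A space $Y$ has \term{type $(c_1,\dots,c_n)$} if $\pi_1(Y)$ is nilpotent of class at most $c_1$ and acts on $\pi_k(Y)$ with class at most $c_k$ for $2\le k\le n$.
It is \term{$c$-step nilpotent up through degree $n$} if it has type $(c,\dots,c)$.
The word \term{simple} refers to the case $c=1$.
\end{definition}

Write $\g=\gamma_1\g\supseteq\gamma_2\g\supseteq\cdots$ for the lower central series of a Lie algebra.

\begin{definition}\label{def:defect}
Let $\Gamma$ be a finitely generated nilpotent group with real Malcev Lie algebra $\g$.
The \term{defect} of $\Gamma$ is the least $e\ge0$ such that, for some $r\ge1$, the quotient $\g/\gamma_{r+1}\g$ is graded and $\gamma_{r+e+1}\g=0$.
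\end{definition}

Thus $e=0$ exactly when $\Gamma$ is graded.
If $\Gamma$ has class at most $c_1$, we may choose $r$ so that $r+e\le c_1$.
Since Lie algebras of class at most $2$ are graded, $e\le\max\{c_1-2,0\}$.

\subsection{Replacing the Target}\label{ssec:target}
Let $Y$ have type $(c_1,\dots,c_n)$.
Passing to a finite cover preserves the type, the Lie algebra $\g$ and the function $\Vd^n_Y$, so we assume that $\Gamma=\pi_1(Y)$ is torsion-free.
Let $Y_k$ denote the $k$th Postnikov stage.

The groups $\pi_2(Y),\dots,\pi_n(Y)$ are finitely generated.
Indeed, there is an exact sequence
$H_{k+1}(\widetilde Y_{k-1})\to\pi_k(Y)\to H_k(\widetilde Y)$,
whose first term is finitely generated by induction and Serre's theorem.
The ring $\ZZ\Gamma$ is Noetherian, so $\pi_k(Y)$ is a finitely generated $\ZZ\Gamma$-module.
Since the action is nilpotent, it is a finitely generated group.

It follows from \cite{Wal65} that a space with finitely generated homotopy groups and nilpotent fundamental group is equivalent to a complex with finite skeleta.
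This applies to $Y_n$.
Embed a high skeleton in a Euclidean space of large dimension and take the boundary of a smooth regular neighborhood.
This gives a closed manifold $P$ with an $(n+4)$-connected map $P\to Y_n$.
Fix a Riemannian metric and a smooth triangulation on $P$, and let $\tP$ be its universal cover.

\begin{lemma}\label{lem:target}
Let $\alpha\ge n$. Suppose that every $L$-Lipschitz map $\Sph^n\to\tP^{(n)}$ which is nullhomotopic in $\tP$ has a filling in $\tP^{(n+1)}$ of volume $O(L^\alpha)$.
Then $\Vd^n_Y(L)=O(L^\alpha)$.
\end{lemma}

\begin{proof}
Triangulate $Y$. The map $Y^{(n+1)}\to Y_n$ lifts to a Lipschitz cellular map $\iota:Y^{(n+1)}\to P$, which is $(n+1)$-connected because $\pi_{n+1}(P)=0$.
Hence there is a Lipschitz map $\rho:P^{(n+1)}\to Y$ such that $\rho\iota|_{Y^{(n)}}$ is Lipschitz homotopic to the inclusion.
By quantitative simplicial approximation \cite[Proposition 2.1]{CDMW18}, an $L$-Lipschitz map $\Sph^n\to Y$ is joined to an $O(L)$-Lipschitz map $f:\Sph^n\to Y^{(n)}$ by a homotopy of volume $O(L^n)$.
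A second homotopy of volume $O(L^n)$ joins $f$ to $\rho\iota f$.
Now fill $\iota f$ in $P^{(n+1)}$ and apply $\rho$.
\end{proof}

\subsection{Sullivan Models}
Let $G$ be the simply connected nilpotent Lie group containing $\Gamma$ as a lattice, with a left-invariant metric.
Fix a smooth $\Gamma$-equivariant map $p:\tP\to G$, and write
\[
 \tP(g,R)=p^{-1}(B(g,R)).
\]
By cocompactness, this set meets a number of simplices bounded in terms of $R$ alone, and it is nonempty once $R$ is large enough.

By Nomizu's theorem \cite{Nom54}, the algebra $\wedge\g^*$ of left-invariant forms is the minimal model of $\Gamma\backslash G$.
The minimal model of $Y_n$ is an extension
\[
 \M=\wedge V=\wedge\g^*\otimes\wedge U,\qquad V_1=\g^*,\quad U=V_2\oplus\dots\oplus V_n,
\]
with each $V_k$ finite-dimensional.
Fix a DGA map $m:\M\to\Omega^*(P)=\Omega^*(\tP)^\Gamma$ which represents $P\to Y_n$ and restricts to $p^*$ on $\wedge\g^*$.
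We need two standard facts.

\begin{enumerate}
\item[(M1)] For $x\in\g$ and $k\ge2$, define $\theta_x:V_k\to V_k$ by contracting the $V_1\otimes V_k$ component of $dv$ with $x$.
Then any product of $c_k$ such operators vanishes.
This holds because $Y_k\to Y_{k-1}$ is a composite of $c_k$ principal fibrations, each modeled by an elementary extension \cite{HMR75,GM13}.
The operators depend only on the quadratic part of $d$, so (M1) holds for every choice of generators.

\item[(M2)] The quotient DGA $\wedge U$ is the minimal model of the homotopy fiber $\widetilde Y_n$ of $Y_n\to\Gamma\backslash G$.
This holds because $\Gamma$ acts nilpotently on the cohomology of the fiber, which has finite type \cite[Theorem 5.1]{FHT15}.
Thus $m$ induces isomorphisms $H^k(\wedge U)\cong H^k(\tP;\RR)$ for $k\le n+3$.
\end{enumerate}

Let $W\subset\RR^{n+1}$ be a closed box, and let $\Phi_0,\Phi_1:\mathcal N\to\Omega^*(W)$ be DGA maps which agree near $\partial W$.
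A \term{relative homotopy} between them is a DGA map $\Psi:\mathcal N\to\Omega^*(W\times[0,1])$ which, for $i=0,1$, agrees with the pullback of $\Phi_i$ near $W\times\{i\}\cup\partial W\times[0,1]$.

\begin{lemma}\label{lem:homotopy}
Suppose that $\mathcal N$ is obtained from a sub-DGA $\mathcal N'$ by successively adjoining finitely many free generators of degree at most $n$.
Then every relative homotopy between $\Phi_0|_{\mathcal N'}$ and $\Phi_1|_{\mathcal N'}$ extends to $\mathcal N$.
In particular, if this applies with $\mathcal N'=\RR$, then $\int_W\Phi_0(\kappa)=\int_W\Phi_1(\kappa)$ for every cocycle $\kappa\in\mathcal N^{n+1}$.
\end{lemma}

\begin{proof}
Let $v$ be the next generator, and choose a form $\psi$ with the values required of $\Psi(v)$ near the boundary of $W\times[0,1]$.
Then $\Psi(dv)-d\psi$ is a closed form of degree at most $n+1$, compactly supported in an open $(n+2)$-dimensional box.
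It has a compactly supported primitive $\psi'$, and we set $\Psi(v)=\psi+\psi'$.
The last assertion is Stokes' theorem for $\Psi(\kappa)$.
\end{proof}

\subsection{Two Estimates}
The first estimate is the Poincar\'e lemma with compact supports.

\begin{lemma}\label{lem:poincare}
Let $Q=(0,\ell)^n$. There are an $n$-form $\nu$ of integral $1$, supported in $(\ell/2,\ell)^n$, and a linear operator $K$ of degree $-1$ on $\Omega_c^*(Q)$, such that
\[
 dK+Kd=1-\Pi,\qquad \|K\alpha\|\le C(n)\,\ell\,\|\alpha\|,\qquad\|\Pi\alpha\|\le C(n)\|\alpha\|.
\]
Here $\Pi\alpha=(\int_Q\alpha)\nu$ in degree $n$, and $\Pi=0$ in other degrees.
The same statements hold for compactly supported forms on $[0,T]\times Q$, if we set
\[
 K(\alpha_t+dt\wedge\beta_t)=K\alpha_t-dt\wedge K\beta_t,\qquad
 \Pi(\alpha_t+dt\wedge\beta_t)=\Pi\alpha_t+dt\wedge\Pi\beta_t.
\]
\end{lemma}

\begin{proof}
For $\ell=1$, iterate the operator of \cite[Proposition 4.6]{BT82} over the $n$ coordinates, using a bump function supported in $(1/2,1)$.
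The result is built from one-variable integrals and multiplication by fixed functions.
It is therefore bounded, and it commutes with differentiation in a parameter, which gives the last assertion.
The general case follows by scaling.
\end{proof}

The second is the familiar contraction of a graded group by its dilations; compare \cite{Gro93,Wen11}.

\begin{lemma}\label{lem:dilation}
Let $G_0$ be a simply connected nilpotent Lie group of class at most $r$, with a left-invariant metric and graded Lie algebra $\bigoplus\g_j$.
Let $\delta_t$ be the endomorphism acting by $t^j$ on $\g_j$.
For $t\in[0,1]$ the maps $\delta_t$ are uniformly Lipschitz, and $|\partial_t\delta_tg|=O\big((1+d(1,g))^r\big)$.
\end{lemma}

\begin{proof}
The first claim holds because $\delta_t$ is a homomorphism with bounded differential.
Put $\epsilon(g)=g^{-1}\partial_t|_{t=1}\delta_tg$.
Then $(\delta_tg)^{-1}\partial_t\delta_tg=t^{-1}\delta_t\epsilon(g)$, so it suffices to bound $\epsilon(g)$.
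Write $g$ as a product of $k\le1+d(1,g)$ elements of the unit ball.
Any product of $r$ operators $\Ad_h-1$ vanishes, so $\Ad$ of a product of at most $k$ elements of the unit ball has norm $O(k^{r-1})$.
The identity $\epsilon(gh)=\Ad_{h^{-1}}\epsilon(g)+\epsilon(h)$ now gives $|\epsilon(g)|=O(k^r)$.
\end{proof}

\section{A Shadowing Principle for Volume}\label{sec:shadow}
The Shadowing Principle of \cite{Man19,Han25} turns a bound on a DGA map in every degree into a Lipschitz bound.
We show that for a volume bound only degrees $1$ and $n+1$ matter.
The idea is to express the cellular chain of a filling, up to boundaries, as the integral of a single form, and then to evaluate that integral on an algebraic nullhomotopy.
Filling volume is treated at the level of chains in \cite{Whi84,BBFS09,Man16}, and rounding from real to integer coefficients is used in \cite{CDMW18,Man19}.

\subsection{Rounding and Localizing}
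Let $C_k$ be the space of finite real simplicial $k$-chains of $\tP$, with the $\ell^1$ norm $\|\cdot\|_1$.
Whitney \cite[\S IV.27]{Whi57} associates to each oriented $k$-simplex $\sigma$ a smooth $k$-form $w_\sigma$, supported in the open star of $\sigma$, such that $\int_\tau w_\sigma=\delta_{\sigma\tau}$ and $dw_\sigma=\sum_\tau[\tau:\sigma]w_\tau$.
Lift these forms from $P$ to $\tP$, and put
\[
 w=\sum_{\dim\sigma=n+1}w_\sigma\otimes\sigma,\qquad w'=\sum_{\dim\tau=n+2}w_\tau\otimes\tau.
\]
These are $\Gamma$-invariant forms with values in $C_{n+1}$ and $C_{n+2}$, and $dw=\partial w'$.

\begin{lemma}\label{lem:round}
Let $F$ be a filling in $\tP$ of a map $f:\Sph^n\to\tP^{(n)}$, and suppose that $\int F^*w=Z+\partial E$ with $Z\in C_{n+1}$ and $E\in C_{n+2}$.
If the image of $F$ and the support of $E$ lie in a subcomplex with $N$ simplices, then $f$ has a filling in $\tP^{(n+1)}$ of volume $O(\|Z\|_1+N)$.
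\end{lemma}

\begin{proof}
Deform $F$ into the $(n+1)$-skeleton by a Lipschitz homotopy, relative to the boundary and inside the subcomplex.
By Stokes' theorem and $dw=\partial w'$, this only changes $E$ by a chain in the subcomplex.
Now $C=\int F^*w$ is the integral chain representing $F$ in
$\pi_{n+1}(\tP^{(n+1)},\tP^{(n)})\cong C_{n+1}(\tP;\ZZ)$.

Round the coefficients of $E$ to get an integral chain $E'$, and let $C'=C-\partial E'$.
Then $\|C'\|_1\le\|Z\|_1+(n+3)N$.
The chain $\partial E'$ comes from $\pi_{n+1}(\tP^{(n+1)})$, so $C'$ still has boundary $[f]$ in $\pi_n(\tP^{(n)})$.
Choose $\|C'\|_1$ disjoint simplices in $\DD^{n+1}$ and map them onto the simplices of $C'$, with the appropriate orientations.
Since $\tP^{(n)}$ is simply connected, this map and $f$ extend over the rest of the disk to a Lipschitz map into $\tP^{(n)}$.
That part has volume zero.
\end{proof}

To keep $N$ small we need fillings which follow a prescribed map to $G$.

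\begin{lemma}\label{lem:local}
For each $R$ there is an $R'$ with the following property.
For all $g\in G$ and $1\le k\le n+1$, every map $(\DD^k,\Sph^{k-1})\to(\tP,\tP(g,R))$ is homotopic, relative to the boundary, to a map into $\tP(g,R')$.
\end{lemma}

\begin{proof}
Translating by $\Gamma$, we may assume that $g$ lies in a fixed compact set, so that $\tP(g,R)$ lies in a fixed finite connected subcomplex $X$.
The space $\tP$ is simply connected and has finitely generated homology through degree $n+3$.
We can therefore attach finitely many cells to $X$ to obtain a complex $X'$ with an $(n+1)$-connected map $X'\to\tP$ extending the inclusion.
Each disk in the statement is homotopic, relative to the boundary, into the image of $X'$, which is compact.
\end{proof}

\subsection{The Volume Class}
For a real representation $M$ of $\Gamma$, let $\Omega^*(\tP;M)$ denote the smooth forms which locally take values in a finite-dimensional subspace of $M$, and similarly for $G$. Put
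\[
 \A(M)=\Omega^*(G;M)\otimes_{\wedge\g^*}\M=C^\infty(G;M)\otimes\M.
\]
Suppose that $b:X\to G$ is smooth and that a DGA map $\Phi:\M\to\Omega^*(X)$ restricts to $b^*$ on $\wedge\g^*$.
Then $\Phi$ extends to a chain map $\A(M)\to\Omega^*(X;M)$ by $\Phi(u\otimes\mu)=(u\circ b)\,\Phi(\mu)$.
In particular, $m$ extends in this way using $p$.

\begin{lemma}\label{lem:class}
There are $\Gamma$-invariant elements $\Theta\in\A^{n+1}(C_{n+1})$, $\Theta'\in\A^{n+2}(C_{n+2})$, $\beta\in\Omega^n(\tP;C_{n+1})$ and $\beta'\in\Omega^{n+1}(\tP;C_{n+2})$ such that
\[
 d\Theta=\partial\Theta'\qquad\text{and}\qquad w=m(\Theta)+d\beta+\partial\beta'.
\]
\end{lemma}

\begin{proof}
Filter $\A(M)$ by the degree of forms on $G$.
The second page of the spectral sequence is the cohomology of $G$ with coefficients in a flat bundle with fiber $H^*(\wedge U)\otimes M$.
As $G$ is contractible, restriction to a point gives $H^*(\A(M))\cong H^*(\wedge U)\otimes M$.
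By (M2) and the finite generation of $H_k(\tP)$, the map $m:\A(M)\to\Omega^*(\tP;M)$ is therefore an isomorphism on $H^k$ for $k\le n+3$.

There is a compactly supported smooth function on $G$ whose $\Gamma$-translates form a partition of unity.
Hence both complexes consist of $\Gamma$-acyclic modules, and $m$ induces an isomorphism on $H^{n+1}$ of the $\Gamma$-invariant subcomplexes.
The same partition of unity shows that these subcomplexes are exact functors of $M$.

Take $M=C_{n+1}/\partial C_{n+2}$.
The image of $w$ in $\Omega^{n+1}(\tP;M)^\Gamma$ is closed.
It therefore equals $m(\bar\Theta)+d\bar\beta$ for invariant elements $\bar\Theta$ and $\bar\beta$ with $d\bar\Theta=0$.
Now use the exact sequence $C_{n+2}\to C_{n+1}\to M\to0$, first to lift $\bar\Theta$ and $\bar\beta$, and then to find $\Theta'$ and $\beta'$.
\end{proof}

By invariance and cocompactness, there is an $R$ such that the coefficients of $\Theta$ and $\Theta'$ at any $g\in G$ are chains of norm at most $R$ supported in $\tP(g,R)$.
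The same holds for $\beta$ and $\beta'$ at points of $p^{-1}(g)$.

\subsection{The Principle}
Fix a set of free generators of $\M$.

\begin{theorem}\label{thm:shadow}
Let $W\subset\RR^{n+1}$ be a box with sides at least $1$, and let $H:W\to\tP$ be smooth.
Let $\Phi:\M\to\Omega^*(W)$ be a DGA map which agrees with $H^*m$ near $\partial W$.
Suppose that $\Lambda_1,\Lambda_2\ge1$ satisfy
\begin{enumerate}
\item $\|\Phi(y)\|\le\Lambda_1$ for every generator $y$ of degree $1$, and
\item $\|\Phi(\mu)\|\le\Lambda_2$ for every monomial $\mu$ of degree $n+1$.
\end{enumerate}
Let $f:\Sph^n\cong\partial W\to\tP^{(n)}$ be joined to $H|_{\partial W}$ by a Lipschitz homotopy $h$ which stays within distance $1$ of $H(\partial W)$.
Then $f$ has a filling in $\tP^{(n+1)}$ of volume
\[
 O\big((\Lambda_1^{n+1}+\Lambda_2)\vol W+\vol(H|_{\partial W})+\vol h\big).
\]
\end{theorem}

\begin{proof}
The restriction of $\Phi$ to $\g^*$ satisfies the Maurer--Cartan equation.
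It is therefore $b^*$ for a smooth map $b:W\to G$, which is $O(\Lambda_1)$-Lipschitz.
Since $\partial W$ is connected, we may normalize $b$ to equal $pH$ near $\partial W$.

Divide $W$ into $O(\Lambda_1^{n+1}\vol W)$ boxes of diameter at most $1/\Lambda_1$, so that each has bounded image under $b$.
We modify $H$ relative to $\partial W$, one skeleton at a time.
Move each interior vertex $x$ into $\tP(b(x),R_0)$, for a suitable constant $R_0$, and apply Lemma~\ref{lem:local} to the higher cells.
After a small perturbation, $H$ is smooth, is unchanged near $\partial W$, and satisfies $d(pH(x),b(x))=O(1)$ for all $x$.

Choose a smooth $\lambda:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and set
\[
 B(x,\tau)=b(x)\exp\big(\lambda(\tau)\log(b(x)^{-1}pH(x))\big).
\]
This map stays within bounded distance of $b(x)$, and $B^*$ is a relative homotopy between $\Phi$ and $H^*m$ on $\wedge\g^*$.
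By Lemma~\ref{lem:homotopy} it extends to a relative homotopy $\Psi$ on $\M$.
The form $\Psi(\Theta)$ vanishes on $\partial W\times[0,1]$, where it is pulled back from the $n$-dimensional $\partial W$.
Lemma~\ref{lem:class} and Stokes' theorem therefore give
\[
 \int_WH^*w=\int_W\Phi(\Theta)+\int_{\partial W}H^*\beta
 +\partial\left(\int_WH^*\beta'\pm\int_{W\times[0,1]}\Psi(\Theta')\right).
\]
The first two terms on the right have norms $O(\Lambda_2\vol W)$ and $O(\vol(H|_{\partial W}))$.
Also $\|\int h^*w\|_1=O(\vol h)$.
The chain in parentheses, and the images of $H$ and $h$, lie over a bounded neighborhood of $b(W)$.
Hence they lie in a subcomplex with $O(\Lambda_1^{n+1}\vol W)$ simplices.
Apply Lemma~\ref{lem:round} to the filling obtained by gluing $h$ to $H$.
\end{proof}

\section{Upper Bounds on Filling Volumes}\label{sec:upper}
This section proves the following theorem.

\begin{theorem}\label{thm:upper-general}
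Let $Y$ have type $(c_1,\dots,c_n)$ with $c_2\le c_3\le\dots\le c_n$, and let $e$ be the defect of $\pi_1(Y)$. Then
\[
 \Vd^n_Y(L)=O\big(L^{\,n+c_1+\dots+c_n+en}\big).
\]
\end{theorem}

Theorem~\ref{thm:upper} follows by taking every $c_k=c$, since $e=0$ in the graded case and $e\le c-2$ when $c\ge2$.

We keep the notation of Section~\ref{sec:background}.
Choose $r$ as in Definition~\ref{def:defect} with $r+e\le c_1$, and let $G_0$ be the quotient of $G$ with Lie algebra $\g_0=\g/\gamma_{r+1}\g$.

\subsection{The Cost Filtration}
On a cube of side $L$, each antidifferentiation loses a factor of $L$.
We assign each generator $v$ a \term{cost} $s(v)$ which counts these losses, and we choose the generators to make the costs as small as possible.
The cost of a monomial is the sum of the costs of its factors.
We write $F_j$ for the span of the monomials of cost at most $j$, so that $F_{-1}=0$.

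We construct sets $\V_j$ of homogeneous generators of cost $j$ by induction.
Let $\V_0$ consist of a basis of $\g_0^*$, together with cocycles of degree at least $2$ which represent a basis for the image of all such cocycles in the space of indecomposables.
For $j\ge1$, the sets $\V_0,\dots,\V_{j-1}$ determine $F_{j-1}$ and are contained in $d^{-1}(F_{j-1})$.
Choose $\V_j\subset d^{-1}(F_{j-1})$ so that $\V_0\cup\dots\cup\V_j$ represents a basis for the image of $\M^+\cap d^{-1}(F_{j-1})$ in the indecomposables.

The set $\V=\bigcup\V_j$ generates $\M$.
To see this, order the original generators by degree, and so that the differential of each involves only earlier ones.
If the generators before $v$ lie in the subalgebra generated by $\V$, then $dv$ lies in some $F_{j-1}$.
So $v$ is a combination of elements of $\V$ and of products of earlier generators.
Since $\V$ is independent modulo decomposables, it generates freely.

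From now on $V_k$ is the span of the elements of $\V$ of degree $k$.
For nonzero $a\in\M$, let $s(a)$ be the least $j$ with $a\in F_j$.
The construction has two properties.

\begin{enumerate}
\item[(C1)] We have $d\g_0^*\subseteq\wedge\g_0^*$, and $dv\in F_{s(v)-1}$ for every generator $v\notin\g_0^*$.
\item[(C2)] If $a\in\M^+$ and $da\in F_{j-1}$ with $j\ge0$, then the linear part of $a$ lies in $F_j$.
\end{enumerate}
For $j=0$, property (C2) uses the fact that the cocycles of degree $1$ lie in $\g_0^*$.

\subsection{Light Factors}
Borrowing a term from \cite{Han25}, we call a generator \term{light} if it has cost $0$.
As in the degree $2$ argument there, the next proof examines a lexicographically extremal term.

\begin{lemma}\label{lem:light}
Every nonzero cocycle $\kappa\in\M$ of positive degree contains a monomial of cost $s(\kappa)$ which has a light factor.
\end{lemma}

\begin{proof}
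Grade $\M$ by cost, and write $d=d_0+d_1+\cdots$, where the derivation $d_i$ lowers cost by exactly $i$.
By (C1), $d_0$ vanishes on the generators which are not light, and $d_1$ vanishes on the light ones.
Let $S=s(\kappa)$, and let $\kappa_j$ be the component of cost $j$. Then
\begin{equation}\label{eq:top}
 d_0\kappa_S=0,\qquad d_1\kappa_S+d_0\kappa_{S-1}=0.
\end{equation}

Order the generators so that cost is nondecreasing.
Order monomials lexicographically by their exponents, starting from the largest generator.
Write the largest monomial of $\kappa_S$ as $\mu_0u^q$, where $q\ge1$ and every factor of $\mu_0$ is larger than the generator $u$.
Let $\lambda\neq0$ be its coefficient.
We claim that $u$ is light. Suppose instead that $\sigma=s(u)\ge1$.

Let $\mathcal L$ be the subalgebra generated by the generators smaller than $u$.
It is preserved by $d_0$ and $d_1$, and $\M$ is a free right $\mathcal L$-module on the monomials $\mu$ in the remaining generators.
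For such $\mu$ we have $d_0\mu=0$.
Moreover $d_1\mu\in\sum_{\mu'<\mu}\mu'\mathcal L$, because $d_1$ replaces a generator by smaller ones.
Let $a_0,a_1\in\mathcal L$ be the coefficients of $\mu_0u^{q-1}$ in $\kappa_S$ and $\kappa_{S-1}$.
No basis monomial lies strictly between $\mu_0u^{q-1}$ and $\mu_0u^q$, so
\[
 \kappa_S=\lambda\,\mu_0u^q+\mu_0u^{q-1}a_0+\sum_{\mu<\mu_0u^{q-1}}\mu\,a_\mu,\qquad a_\mu\in\mathcal L.
\]
Take the coefficient of $\mu_0u^{q-1}$ in \eqref{eq:top}.
The last sum does not contribute, and neither does $(d_1\mu_0)u^q$. We find
\[
 d_0a_0=0,\qquad q\lambda\,d_1u+d_1a_0+d_0a_1=0.
\]
There are no relative signs, since $q=1$ when $u$ has odd degree.

Here $a_0$ is homogeneous of cost $\sigma$, and $a_1$ of cost $\sigma-1$.
Thus $a=q\lambda u+a_0+a_1$ satisfies $da\in F_{\sigma-2}$.
By (C2) its linear part lies in $F_{\sigma-1}$.
But this linear part contains $q\lambda u$, which is a contradiction.
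\end{proof}

Put $\Sigma_1=0$ and $\Sigma_k=c_2+\dots+c_k$.
Since $c_2\le\dots\le c_n$, we have $\Sigma_i+\Sigma_j\le\Sigma_{i+j-1}$ whenever $i+j-1\le n$.

\begin{proposition}\label{prop:cost}
Every element of $V_k$ has cost at most $\Sigma_k+ek$.
Every monomial of degree $n+1$ has cost at most $\Sigma_n+e(n+1)$.
\end{proposition}

\begin{proof}
First let $k=1$, and write $\g^*_{\le i}=(\g/\gamma_{i+1}\g)^*$.
The differential maps $\g^*_{\le r+j}$ into the sum of the spaces $\g^*_{\le a}\wedge\g^*_{\le b}$ with $a,b\ge1$ and $a+b=r+j$.
For $j\ge1$ these indices satisfy
\[
 \max\{a-r,0\}+\max\{b-r,0\}\le j-1.
\]
By induction and (C2), $\g^*_{\le r+j}\subseteq F_j$. Hence $V_1\subseteq F_e$.

Next, observe that if a monomial $\mu$ of degree $D$ has $i$ factors, each satisfying the first assertion, and $D-i+1\le n$, then
\begin{equation}\label{eq:monomial}
 s(\mu)\le\Sigma_{D-i+1}+eD.
\end{equation}

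Let $k\ge2$, assume the first assertion in lower degrees, and put $B=\Sigma_{k-1}+ek$.
Suppose that $v\in V_k$ has cost $\sigma>B+1$.
By (C1) and (C2), the cocycle $dv$ has cost exactly $\sigma-1$.
By Lemma~\ref{lem:light} it contains a monomial $z\mu$ with $z$ light and $s(\mu)=\sigma-1>B$.
The degree of $\mu$ is at most $k$.
Unless $\mu$ is a single generator of degree $k$, inequality \eqref{eq:monomial} gives $s(\mu)\le B$.
So $\mu$ is such a generator, and $z$ has degree $1$.
If $x\in\g$ is the basis vector dual to $z$, it follows that $\theta_xv$ is nonzero and has cost $\sigma-1$.

If $s(v)>B+c_k$, this step can be carried out $c_k$ times, producing a nonzero product of $c_k$ operators $\theta_x$.
This contradicts (M1). Therefore $s(v)\le B+c_k=\Sigma_k+ek$.

Finally, a monomial of degree $n+1$ has at least two factors, so the second assertion follows from \eqref{eq:monomial}.
\end{proof}

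\subsection{The Algebraic Nullhomotopy}
Let $f:\Sph^n\to\tP^{(n)}$ be $L$-Lipschitz and nullhomotopic in $\tP$.
Mollification gives a smooth $O(L)$-Lipschitz map $f_1$, joined to $f$ by a short homotopy of volume $O(L^n)$.
Fix a smooth map $\zeta:\RR^n\to\Sph^n$ of degree one which is constant outside a compact subset of $(0,1)^n$.
Then $f_2(x)=f_1(\zeta(x/L))$ is $O(1)$-Lipschitz; let $z$ be its value at infinity. Put
\[
 Q=(0,L)^n,\qquad Q'=(0,2L)^n,\qquad T=L^r,\qquad W=[0,T]\times\overline{Q'},
\]
and orient $W$ by $dt\wedge dx$.
There is a smooth map $H:W\to\tP$ which equals $f_2(x)$ near $t=0$ and equals $z$ near the other faces.
Write $\varphi=f_2^*m$.
For each generator $v$, the form $\varphi(v)$ has norm $O(1)$ and compact support in $Q$.

\begin{proposition}\label{prop:null}
There is a DGA map $\Phi:\M\to\Omega^*(W)$, agreeing with $H^*m$ near $\partial W$, such that for every $v\in\V$:
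\begin{enumerate}
\item[(a)] $|\Phi(v)|=O(L^{s(v)})$ on $[0,T]\times Q$;
\item[(b)] if $\deg v<n$, then $\Phi(v)$ has compact support in $[0,T]\times Q$.
\end{enumerate}
\end{proposition}

No bound is claimed outside $[0,T]\times Q$.
A generator of degree $n$ may need a large integral over the time slices, and we place that integral where all forms of lower positive degree vanish.

\begin{proof}
Choose a smooth $\chi:[0,T]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $T$, with $|\chi'|\le2/T$.
Let $\bar f(x)$ be the image of $p(z)^{-1}p(f_2(x))$ in $G_0$.
This map is $O(1)$-Lipschitz and stays within distance $O(L)$ of the identity.
By Lemma~\ref{lem:dilation} and the choice $T=L^r$, the map $(t,x)\mapsto\delta_{\chi(t)}\bar f(x)$ is $O(1)$-Lipschitz.
Define $\Phi$ on $\wedge\g_0^*$ to be its pullback. This has the required properties.

Treat the remaining generators in order of degree, and within each degree in order of cost.
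Let $v$ be the next one, of degree $k$.
Then $\alpha=\Phi(dv)$ is defined and closed.
Each monomial of $dv$ has a factor of degree less than $n$, so $\alpha$ has compact support in $[0,T]\times Q$.
By (C1) and (a), $\|\alpha\|=O(L^{s(v)-1})$, and $\alpha=0$ if $s(v)=0$.
Also $\alpha=d\varphi(v)$ near $t=0$, and $\alpha=0$ near $t=T$.

Suppose first that $k<n$. Use Lemma~\ref{lem:poincare} for the cube $Q$, and set
\begin{equation}\label{eq:Phi}
 \Phi(v)=K\alpha+d\big(\chi K\varphi(v)\big).
\end{equation}
We have $\Pi\alpha=0$.
This is clear for $k<n-1$.
For $k=n-1$, the integral of $\alpha$ over a time slice is independent of $t$ by Stokes' theorem, and it vanishes at $t=T$.
Hence $d\Phi(v)=\alpha$.
Near $t=0$ we have $\Phi(v)=(Kd+dK)\varphi(v)=\varphi(v)$, and $\Phi(v)$ vanishes near the other faces.
Property (b) is clear. For (a), expand \eqref{eq:Phi} as
\[
 K\alpha+\chi'\,dt\wedge K\varphi(v)+\chi\,(1-\Pi)\varphi(v)-\chi\,K\varphi(dv).
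\]
The first term is $O(L^{s(v)})$. The next two are $O(1)$, since $T\ge L$.
The last is $O(L)$, and it vanishes if $s(v)=0$.

Now suppose that $k=n$.
Use Lemma~\ref{lem:poincare} for the cube $Q'$, so that $\nu$ vanishes on $Q$, and set
\[
 \Phi(v)=K\alpha+d\big(\chi K\varphi(v)\big)+a(t)\,\nu,\qquad
 a(t)=\int_Q\varphi(v)+\int_{[0,t]\times Q}\alpha.
\]
Since $d(a\nu)=\Pi\alpha$ and $a(0)\nu=\Pi\varphi(v)$, we again have $d\Phi(v)=\alpha$, and $\Phi(v)=\varphi(v)$ near $t=0$.
Estimate (a) follows as before.
It remains to check that $a(T)=0$.
Apply Lemma~\ref{lem:homotopy} to the cocycle $dv$, in the subalgebra on which $\Phi$ was already defined. This gives
\[
 \int_W\alpha=\int_WH^*m(dv)=\int_{\partial W}H^*m(v)=-\int_Q\varphi(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper-general}]
Every monomial of degree $n+1$ has a factor of degree less than $n$, so its image under $\Phi$ is supported in $[0,T]\times Q$.
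By Propositions~\ref{prop:cost} and~\ref{prop:null}, the map $\Phi$ satisfies the hypotheses of Theorem~\ref{thm:shadow} with
\[
 \Lambda_1=O(L^e),\qquad\Lambda_2=O\big(L^{\Sigma_n+e(n+1)}\big),\qquad\vol W=O(L^{n+r}).
\]
The map $H|_{\partial W}$ has volume $O(L^n)$, and it is the composite of $f_1$ with a map of degree one.
It is therefore joined to $f_1$ by a homotopy which factors through $f_1$ and has volume zero.
Together with the mollification, this gives the required homotopy $h$, with $\vol h=O(L^n)$.

Thus $f$ has a filling in $\tP^{(n+1)}$ of volume $O(L^{n+r+\Sigma_n+e(n+1)})$.
Since $r+e\le c_1$, the exponent is at most $n+c_1+\dots+c_n+en$.
Lemma~\ref{lem:target} completes the proof.
\end{proof}

\section{High Volume Nullhomotopies from Jet Groups}\label{sec:lower}
We finish with the following theorem, which contains Theorem~\ref{thm:lower} and shows that Theorem~\ref{thm:upper-general} is sharp for $e=0$.

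\begin{theorem}\label{thm:lower-general}
Let $c_1,\dots,c_n\ge1$ and $D>n$.
There is a closed Riemannian manifold $Y$ of type $(c_1,\dots,c_n)$, with graded fundamental group and with $\pi_k(Y)=0$ for $n<k\le D$, such that
\[
 \Vd^n_Y(L)=\Omega\big(L^{\,n+c_1+\dots+c_n}\big).
\]
\end{theorem}

Throughout, $a=c_1+\dots+c_n$, and $I$ denotes a multi-index in $n$ variables.

\subsection{The Jet Nilmanifold}
Let $J$ be the space of $(a-1)$-jets of functions on $\RR^n$, with coordinates $x_i$ and $u_I$ for $|I|<a$.
A real polynomial $q$ of degree less than $a$ acts on $J$ by $u_I\mapsto u_I+\partial^Iq(x)$, and $\RR^n$ acts by translating $x$.
Together these generate a nilpotent Lie group which acts simply transitively and preserves the coframe
\[
 dx_i,\qquad\vartheta_I=du_I-\sum_iu_{I+1_i}\,dx_i.
\]
Here $1_i$ is the $i$th unit vector, and $u_{I}$ means $0$ when $|I|=a$.

Let $\Pol$ be the group of integer-valued polynomials of degree less than $a$, on which the $i$th generator $t_i$ of $\ZZ^n$ acts by $q(x)\mapsto q(x+1_i)$.
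The quotient $N=(\Pol\rtimes\ZZ^n)\backslash J$ is a compact nilmanifold.
The subspace on which $u_I=0$ for all $I\ne0$ projects to an $(n+1)$-torus $\mathbf T\subseteq N$.
Its fundamental group is generated by $\ZZ^n$ and the constant polynomials.

\begin{lemma}\label{lem:jets}
Let $Y$ be a closed Riemannian manifold with $\pi_{n+1}(Y)=0$.
If there is a map $g:N\to Y$ with $g_*[\mathbf T]\ne0$ in $H_{n+1}(Y;\RR)$, then $\Vd^n_Y(L)=\Omega(L^{n+a})$.
\end{lemma}

\begin{proof}
Take $g$ smooth, and also write $g$ for its composite with $J\to N$.
Choose a closed $(n+1)$-form $\omega$ on $Y$ with $\int_{\mathbf T}g^*\omega\neq0$.
By Nomizu's theorem, $g^*\omega=\omega_0+d\eta$ on $N$, where $\omega_0$ has constant coefficients in the coframe.
The forms $\vartheta_I$ with $I\ne0$ vanish on $\mathbf T$, so the coefficient $\kappa$ of $\vartheta_0\wedge dx_1\wedge\dots\wedge dx_n$ in $\omega_0$ is nonzero.

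We use the spheres of \cite{You13,RW10}.
Fix $\psi\in C_c^\infty((0,1)^n)$ with integral $1$.
For $\lambda\in\RR$, define $F_{L,\lambda}:[0,1]\times[0,1]^n\to J$ by
\[
 F_{L,\lambda}(t,x)=\big(Lx,\ (t\lambda L^{a-|I|}\partial^I\psi(x))_{I}\big).
\]
On the boundary of the cube, $\vartheta_I$ pulls back to zero for $|I|<a-1$, and the other members of the coframe pull back to forms of norm $O(L)$.
So for fixed $\lambda$, the restriction $f_L$ of $gF_{L,\lambda}$ to the boundary is a nullhomotopic $O(L)$-Lipschitz sphere in $Y$.

We have $F_{L,\lambda}^*dx_i=L\,dx_i$ and $F_{L,\lambda}^*\vartheta_I=\lambda L^{a-|I|}F_{1,1}^*\vartheta_I$.
Therefore $\int F_{L,\lambda}^*\omega_0$ is a polynomial in $L$ and $\lambda$.
Only $\vartheta_0\wedge dx_1\wedge\dots\wedge dx_n$ contributes to the coefficient of $\lambda L^{n+a}$, which equals $\kappa\int\psi=\kappa$.
We can thus fix $\lambda$ so that the polynomial has degree at least $n+a$ in $L$.

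Since $\pi_{n+1}(Y)=0$, all fillings $F$ of $f_L$ have the same integral, namely
\[
 \int F^*\omega=\int F_{L,\lambda}^*\,g^*\omega=\int F_{L,\lambda}^*\omega_0+O(L^n).
\]
Hence $\vol F=\Omega(L^{n+a})$.
\end{proof}

\subsection{Distributing the Layers}
The fundamental group of $N$ has class $a$.
To map $N$ into a space of type $(c_1,\dots,c_n)$, we kill all but the first $c_1$ layers of $\Pol$.
This creates a second homotopy group, of which we keep $c_2$ layers, and so on.
We do this in chain complexes, where a grading shows that $[\mathbf T]$ survives.

Let $S=\ZZ[\xi_1,\dots,\xi_n]$, graded by giving each $\xi_i$ \term{weight} $1$, and let $\mathfrak m=(\xi_1,\dots,\xi_n)$.
Let $\xi_i$ act on $\Pol$ as $t_i-1$.
The group $\Pol$ has the basis $\binom xI=\prod_i\binom{x_i}{I_i}$ with $|I|<a$, and $\xi_i\binom xI=\binom x{I-1_i}$.
Giving $\binom xI$ weight $a-|I|$ makes it a graded $S$-module with weights $1,\dots,a$.
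The constants form a submodule $\ZZ$ of weight $a$.
We write $M[k]$ for a module $M$ regarded as a chain complex in degree $k$, and $\Tor_j(A)=H_j(S/\mathfrak m\otimes^{\mathbf L}_SA)$ for a complex $A$.

\begin{proposition}\label{prop:complex}
There is a complex $A$ of graded $S$-modules in positive degrees, with $A_1=\Pol$, such that:
\begin{enumerate}
\item for $1\le k\le n$, the group $H_k(A)$ is finitely generated and is killed by $\mathfrak m^{c_k}$, and $H_k(A)=0$ for $k>n$;
\item $H_1(A)$ is the quotient of $\Pol$ by the polynomials of degree less than $a-c_1$;
\item the inclusion of the constants induces an injection $\ZZ\cong\Tor_{n+1}(\ZZ[1])\to\Tor_{n+1}(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell_k=k+c_1+\dots+c_k$, so that $\ell_0=0$ and $\ell_n=n+a$.
We build a complex $\hat A$ in degrees $1,\dots,n+1$, starting from $\hat A_1=Z_1=\Pol$.
Suppose that the module of cycles $Z_k\subseteq\hat A_k$ is finitely generated, is torsion-free over $\ZZ$, and has all its weights greater than $\ell_{k-1}$.
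Let $Z_k'$ be its submodule of weights at least $\ell_k$.
Choose a graded surjection $\hat A_{k+1}\to Z_k'$ from a finitely generated free module with generators in weights at least $\ell_k$.
Since $Z_k$ is torsion-free, we may take it to be bijective in weight $\ell_k$.
Its kernel $Z_{k+1}$ is then finitely generated, is torsion-free, and has all its weights greater than $\ell_k$.

Do this for $k=1,\dots,n$, and let $A=\hat A/Z_{n+1}[n+1]$.
Then $H_k(A)=0$ for $k>n$.
For $k\le n$, the module $H_k(A)=Z_k/Z_k'$ lives in the $c_k$ consecutive weights $\ell_{k-1}+1,\dots,\ell_k-1$.
This proves (1) and (2).

For (3), factor the inclusion as $\ZZ[1]\to\Pol[1]\to\hat A\to A$.
By the Koszul resolution, $\Tor_{n+1}(M[1])$ is the submodule of $M$ killed by $\mathfrak m$, with weights raised by $n$.
Hence $\Tor_{n+1}(\ZZ[1])$ is a copy of $\ZZ$ in weight $n+a=\ell_n$, and the first map is injective on it.
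The quotient $\hat A/\Pol[1]$ consists of free modules in degrees at most $n+1$.
Its $\Tor_{n+2}$ vanishes, so the second map is injective on $\Tor_{n+1}$.
On $\Tor_{n+1}$, the kernel of the third map is the image of $Z_{n+1}/\mathfrak mZ_{n+1}$.
All its weights are greater than $\ell_n$, so the third map is injective in weight $\ell_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-general}]
The group ring $R=\ZZ[\ZZ^n]$ is the localization of $S$ at the elements $t_i=1+\xi_i$.
Replacing a complex $B$ of $S$-modules by $R\otimes_SB$ does not change $\Tor_*(B)$, which becomes the hyperhomology of $\ZZ^n$.
Nor does it change homology modules killed by a power of $\mathfrak m$.
We may thus regard $\ZZ[1]\to\Pol[1]\to A$ as maps of complexes of $R$-modules.

For such a complex $B$, let $|B|$ be the realization of the simplicial abelian group given by the Dold--Kan correspondence, and form the bundle over the $n$-torus
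\[
 X(B)=(|B|\times\RR^n)/\ZZ^n.
\]
Then $\pi_1X(B)=H_1(B)\rtimes\ZZ^n$, and $\pi_kX(B)=H_k(B)$ for $k\ge2$.
The subgroup $H_1(B)$ acts trivially on the higher homotopy groups, because $|B|$ is a topological group.

By Proposition~\ref{prop:complex}(1), $X(A)$ has type $(c_1,\dots,c_n)$, and its homotopy groups are finitely generated and vanish above degree $n$.
By (2), the Malcev Lie algebra of its fundamental group is the semidirect product of $\RR^n$, acting by partial derivatives, with the real polynomials of degree less than $a$ modulo those of degree less than $a-c_1$.
It is graded: put $\RR^n$ in degree $1$ and the homogeneous polynomials of degree $a-j$ in degree $j$.

The spaces $X(\ZZ[1])$ and $X(\Pol[1])$ are aspherical, and the map between them is equivalent to the inclusion $\mathbf T\subseteq N$.
We therefore have a map $N\to X(A)$.
Adding up formal sums of simplices gives a natural equivariant chain map $C_*(|B|)\to B$, and hence a natural map
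\[
 H_{n+1}(X(B))\longrightarrow\Tor_{n+1}(B).
\]
For $B=\ZZ[1]$ this is the K\"unneth isomorphism $H_{n+1}(\mathbf T)\cong H_n(\ZZ^n;H_1(\Sph^1))$.
By naturality and Proposition~\ref{prop:complex}(3), the image of $[\mathbf T]$ in $H_{n+1}(X(A))$ has infinite order.

As in Section~\ref{ssec:target}, there is a closed manifold $Y$ with a $D'$-connected map $Y\to X(A)$, where $D'=1+\max\{D,\dim N\}$.
It has the required homotopy groups.
The map $N\to X(A)$ lifts up to homotopy to a map $g:N\to Y$, and $g_*[\mathbf T]\ne0$ in real homology.
Lemma~\ref{lem:jets} now gives $\Vd^n_Y(L)=\Omega(L^{n+a})$.
\end{proof}

\begin{thebibliography}{CDMW18}

\bibitem[BBFS09]{BBFS09} N.~Brady, M.~Bridson, M.~Forester, and K.~Shankar, \emph{Snowflake groups, Perron--Frobenius eigenvalues and isoperimetric spectra}, Geom. Topol. \textbf{13} (2009).

\bibitem[BT82]{BT82} R.~Bott and L.~Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

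\bibitem[CDMW18]{CDMW18} G.~Chambers, D.~Dotterrer, F.~Manin, and S.~Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[FHT15]{FHT15} Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Rational Homotopy Theory II}, World Scientific, 2015.

\bibitem[GHR03]{GHR03} S.~Gersten, D.~Holt, and T.~Riley, \emph{Isoperimetric inequalities for nilpotent groups}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem[GM13]{GM13} P.~Griffiths and J.~Morgan, \emph{Rational Homotopy Theory and Differential Forms}, 2nd ed., Birkh\"auser, 2013.

\bibitem[Gro78]{Gro78} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978).

\bibitem[Gro93]{Gro93} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, in Geometric Group Theory, Vol.~2, Cambridge Univ. Press, 1993.

\bibitem[Gro99]{Gro99} M.~Gromov, \emph{Quantitative homotopy theory}, in Prospects in Mathematics, Amer. Math. Soc., 1999.

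\bibitem[Han25]{Han25} K.~Hansen, \emph{Volumes of nullhomotopies in nilpotent spaces}, arXiv:2510.00159 (2025).

\bibitem[HMR75]{HMR75} P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland, 1975.

\bibitem[Man16]{Man16} F.~Manin, \emph{Volume distortion in homotopy groups}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[Man19]{Man19} F.~Manin, \emph{Plato's cave and differential forms}, Geom. Topol. \textbf{23} (2019).

\bibitem[Nom54]{Nom54} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954).

\bibitem[Pal26]{Pal26} G.~Pallier, \emph{Nilpotent groups have polynomially bounded homological filling invariants}, arXiv:2603.25890 (2026).

\bibitem[RW10]{RW10} S.~Rigot and S.~Wenger, \emph{Lipschitz non-extension theorems into jet space Carnot groups}, Int. Math. Res. Not. (2010).

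\bibitem[Wal65]{Wal65} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965).

\bibitem[Wen11]{Wen11} S.~Wenger, \emph{The asymptotic rank of metric spaces}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[Whi57]{Whi57} H.~Whitney, \emph{Geometric Integration Theory}, Princeton Univ. Press, 1957.

\bibitem[Whi84]{Whi84} B.~White, \emph{Mappings that minimize area in their homotopy classes}, J. Differential Geom. \textbf{20} (1984).

\bibitem[You13]{You13} R.~Young, \emph{Filling inequalities for nilpotent groups through approximations}, Groups Geom. Dyn. \textbf{7} (2013).

\end{thebibliography}

\end{document}
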